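# Spacelike slices of flat spacetimes with any number of time dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scannell determined the closed 3-manifolds that are spacelike slices of flat manifolds of signature $(3,1)$. We treat all signatures $(3,q)$. For every closed 3-manifold without a cusped hyperbolic piece we find the least possible $q$. It is 2 for chargeless graph manifolds, 3 for Nil manifolds and 4 for Sol manifolds. Other graph manifolds and $\widetilde{SL_2}$ manifolds never occur. In the same class we determine the slices of $(3+1)$-dimensional anti-de Sitter spacetimes. A main tool is a linearization theorem valid in every dimension and signature.

## 1. Introduction

Let $\mathbb R^{n,q}$ carry a quadratic form $Q(x)=\langle x,x\rangle$ with $n$ positive and $q$ negative squares, and put $\mathbb H^{n,q-1}=\{Q=-1\}$. Thus $\mathbb H^{n,1}$ is anti-de Sitter (AdS) space.

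For a closed connected $n$-manifold $M$, let $q(M)$ be the least $q$ such that $M$ embeds as a spacelike submanifold of a flat manifold of signature $(n,q)$. Put $q(M)=\infty$ if there is none. If one value of $q$ works, so does every larger value.

### Previous results

Following Mess [Me], Scannell [Sc] proved that the closed spacelike slices of flat $(3+1)$-spacetimes are exactly the manifolds modelled on $\mathbb E^3$, $\mathbb H^3$ or $\mathbb H^2\times\mathbb R$. Barbot [Ba1] settled the case $q=1$ in all dimensions: up to finite covers, the slices are products of tori and hyperbolic manifolds. Every affine deformation of a torsion-free cocompact lattice in $SO_0(n,1)$ is the holonomy of a slice [Me, Ba1, Bo].

For $q\ge2$, examples come from groups acting cocompactly on spacelike $n$-manifolds in $\mathbb H^{n,q-1}$. The general theory of these groups is due to Beyrer–Kassel [BK] and Seppi–Smith–Toulisse [SST]. Known examples include products [Ba2, BK], locally symmetric spaces (Monclair, Stamatiou; see [St]), and exotic AdS examples with $n\ge4$ [LM, MST]. I know of no earlier classification for $n=3$ and $q\ge2$, and of no earlier non-geometric example with $n=3$.

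### New results

By geometrization, a closed aspherical non-geometric 3-manifold splits along tori and Klein bottles into pieces modelled on $\mathbb H^3$ and Seifert pieces modelled on $\mathbb H^2\times\mathbb R$. We call it a *graph manifold* if all pieces are Seifert. It is *chargeless* if, in each Seifert piece, the fibres of all adjacent Seifert pieces can be made simultaneously horizontal. The precise definition is in §6. For graph manifolds this is the usual vanishing of all charges, which Hagen–Przytycki [HP] showed to characterize virtually compact special fundamental groups.

**Theorem A.** *For a closed connected 3-manifold $M$, orientable or not, $q(M)$ is as follows.*

| $M$ | $q(M)$ |
|---|---|
| modelled on $\mathbb E^3$ | $0$ |
| modelled on $\mathbb H^3$ or $\mathbb H^2\times\mathbb R$ | $1$ |
| chargeless graph manifold | $2$ |
| modelled on Nil | $3$ |
| modelled on Sol | $4$ |
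| modelled on $\widetilde{SL_2}$, or not aspherical | $\infty$ |
| aspherical, non-geometric and not chargeless | $\infty$ |

*The remaining manifolds are non-geometric, chargeless, and have a hyperbolic piece. They satisfy $q(M)\ge2$.*

Scannell's theorem is the part $q(M)\le1$. He assumes that the normal bundle is trivial, and we do not. This does not change his list, and the examples behind the table all have trivial normal bundle in a finite cover.

I do not determine $q(M)$ for the remaining manifolds. Proposition 7.1 shows that infinitely many of them have $q(M)\le3$.

**Theorem B.** *Let $n\ge2$ and $q\ge1$. Let $M$ be a closed connected $n$-manifold such that $\Gamma=\pi_1M$ has no nontrivial abelian normal subgroup. Let $\rho:\Gamma\to O(n,q)\ltimes\mathbb R^{n,q}$ be a homomorphism with linear part $L$. The following are equivalent.*

1. *There is a $\rho$-equivariant spacelike immersion $\widetilde M\to\mathbb R^{n,q}$.*
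2. *There is an $L$-equivariant spacelike immersion $\widetilde M\to\mathbb H^{n,q-1}$.*

For $q=1$ this is the hyperbolic case of the results of Mess, Scannell, Barbot and Bonsante. For $q=2$ it identifies the flat problem with the AdS problem.

**Theorem C.** *Let $M$ be a closed connected 3-manifold which is geometric or a graph manifold. Then $M$ is a spacelike hypersurface of a $(3+1)$-dimensional AdS manifold if and only if it is modelled on $\mathbb H^3$ or $\mathbb H^2\times\mathbb R$, or is a chargeless graph manifold.*

## 2. Spacelike graphs

Write $E=\mathbb R^{n,q}$ and $G=O(n,q)\ltimes E$. A subspace is *isotropic* if $Q$ vanishes on it.

We have $q(M)\le q$ exactly when there is a spacelike immersion $\widetilde M\to E$ equivariant under some $\rho:\pi_1M\to G$. In one direction, use the developing map. In the other, pull the metric back by the normal exponential map to a neighbourhood of the zero section of the normal bundle. The same holds with $\mathbb H^{n,q-1}$ and $O(n,q)$ in place of $E$ and $G$.

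In this section $\Sigma$ is a complete connected spacelike immersed $n$-manifold in $E$, with intrinsic distance $d$. The first lemma is standard; compare [Sc, Lemma 2.1].

**Lemma 2.1.** *$\Sigma$ is the graph of a map $\mathbb R^n\to\mathbb R^q$. It meets each affine negative definite $q$-plane exactly once, transversally. For $x,y\in\Sigma$,*
$$d(x,y)^2\le Q(x-y).\tag{2.1}$$

*Proof.* Let $N$ be a negative definite $q$-plane. Orthogonal projection $\Sigma\to N^\perp$ is a local diffeomorphism that does not decrease lengths. By completeness it is a covering, hence a diffeomorphism. So $\Sigma$ is the graph of a map $u$ with $\|Du\|<1$, and $Q(x-y)>0$ for $x\ne y$. Choosing $N\perp x-y$ gives (2.1). ∎

So if $q(M)\le q$, then $\widetilde M=\Sigma\cong\mathbb R^n$, the group $\Gamma=\pi_1M$ is torsion-free, and $\rho$ is discrete and faithful. Conversely, a discrete subgroup of $G$ preserving $\Sigma$ acts properly on it, because $x\mapsto(x,T_x\Sigma)\in G/(O(n)\times O(q))$ is equivariant.

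**Lemma 2.2.** *Let $W$ be an isotropic subspace of dimension $k$, and let $\pi_W:\Sigma\to E/W^\perp\cong W^*$ be the projection.*

(a) *$\pi_W$ is a submersion.*

(b) *The fibre through $x$ embeds as a complete spacelike graph in $(x+W^\perp)/W\cong\mathbb R^{n-k,q-k}$. In particular it is diffeomorphic to $\mathbb R^{n-k}$.*

(c) *The image of $\pi_W$ is convex.*

*Proof.* (a) The normal spaces of $\Sigma$ are negative definite, so they meet $W$ trivially.

(b) The quotient map from $x+W^\perp$ preserves $Q$ of differences. By (2.1) it restricts to an injective isometric immersion of the fibre. Each component of the fibre is complete, so its image meets any fixed negative definite $(q-k)$-plane. Two components would give distinct $y,z\in\Sigma$ with $Q(y-z)\le0$, contradicting (2.1).

(c) This is a version of Minty's convexity theorem for monotone operators. Let $x,y\in\Sigma$ and $m=(1-s)x+sy$ with $0<s<1$. We have
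$$Q(p-m)=(1-s)Q(p-x)+sQ(p-y)-s(1-s)Q(x-y).$$
By (2.1), the set $\{p\in\Sigma:Q(p-m)\le0\}$ is compact. Choose a negative semidefinite $q$-plane $N\supset W$. Then $N\subset W^\perp$, and $N$ is a limit of negative definite planes $N_j$. The points $\Sigma\cap(m+N_j)$ subconverge to a point of $\Sigma\cap(m+W^\perp)$. ∎

The next lemma is a form of the Ehresmann–Thurston principle.

**Lemma 2.3.** *Let $\Gamma$ act properly and cocompactly on a manifold $P$, possibly with boundary. Let $F:P\to E$ be a $\rho$-equivariant spacelike immersion, and let $\rho_k\to\rho$. For large $k$ there are $\rho_k$-equivariant spacelike immersions $F_k$, with $F_k\to F$ in $C^\infty_{\rm loc}$. If the representations are linear and $F$ takes values in $\mathbb H^{n,q-1}$, then $F_k$ can be chosen to do so too.*

*Proof.* Take a compactly supported smooth $\psi\ge 0$ with $\sum_\gamma\psi(\gamma^{-1}x)=1$, and set
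$$F_k(x)=\sum_\gamma\psi(\gamma^{-1}x)\,\rho_k(\gamma)F(\gamma^{-1}x).$$
This map is equivariant, and being a spacelike immersion is an open condition on a compact fundamental set. For the last statement, divide by $\sqrt{-Q(F_k)}$. ∎

## 3. Proof of Theorem B

Write $\rho=(L,\tau)$, where $\tau$ is the translation part. If (2) holds, Lemma 2.3 gives a spacelike immersion equivariant under $(L,\varepsilon\tau)$ for small $\varepsilon>0$. Dividing it by $\varepsilon$ gives (1).

Now let $F_0$ be as in (1). Conjugating by a translation, we may assume that its image contains $0$. We use mean curvature flow. The estimates and barrier in Steps 1 and 2 are equivariant versions of those of Lambert–Lotay [LL]. In codimension one, the equivariant flow and related monotonicity formulas appear in [CZ].

**Step 1: the flow.** Let $A$ be the second fundamental form, $H=\operatorname{tr}A$, and $B=-\langle H,A\rangle$. Normal vectors are measured with the positive form $-Q$, so $\operatorname{tr}B=|H|^2$.

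Equivariant maps are sections of a flat affine bundle over the closed manifold $M$. Hence DeTurck's trick gives a short-time equivariant solution of $\partial_tF=H$. The standard evolution equations (see [LL, §3]) give
$$\partial_t\,d\mu=|H|^2d\mu,\qquad(\partial_t-\Delta)|H|^2=-2|\nabla H|^2-2|B|^2,\tag{3.1}$$
$$(\partial_t-\Delta)|A|^2\le-2|\nabla A|^2-\tfrac2q|A|^4,$$
$$(\partial_t-\Delta)|\nabla^jA|^2\le-2|\nabla^{j+1}A|^2+c_j\sum_{a+b+c=j}|\nabla^aA||\nabla^bA||\nabla^cA||\nabla^jA|.$$
All these quantities are defined on $M$, and $|B|^2\ge|H|^4/n$. The maximum principle and the usual Bernstein induction give
$$|H|^2\le\frac n{2t},\qquad|\nabla^jA|^2\le\frac{C_j}{t^{j+1}}\quad(j\ge0).\tag{3.2}$$

The Gauss map takes values in the complete Riemannian manifold $O(n,q)/(O(n)\times O(q))$. Its space derivative is $A$ and its time derivative is $\nabla H$. So over a compact subset of $\widetilde M$ and a bounded time interval it stays in a compact set, and the norms above are uniformly equivalent to Euclidean ones. Thus $F_t$ converges smoothly to a spacelike immersion at the end of any bounded interval of existence. The flow therefore exists for all $t\ge0$.

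**Step 2: a barrier.** The function $w=Q(F_t)+2nt$ solves $(\partial_t-\Delta)w=0$ on $\widetilde M$. It is nonnegative at $t=0$ by (2.1).

Fix an interval $[0,T]$. By cocompactness there is a smooth function $r$, within bounded distance of the distance to a base point, with $|\nabla r|$ and $|\Delta r|$ bounded on $\widetilde M\times[0,T]$. By equivariance, $|w|\le Ce^{Cr}$. For large $C'$ and any $\varepsilon>0$, the function $w+\varepsilon e^{(C+1)r+C't}$ is a proper strict supersolution, so it stays positive. Hence
$$Q(F_t)\ge-2nt.\tag{3.3}$$

**Step 3: monotonicity.** Put $\mathcal V(t)=t^{-n/2}\int_M(1+t|H|^2)\,d\mu$, and let $B^\circ$ be the trace-free part of $B$. Using (3.1) and $|B|^2=|B^\circ|^2+|H|^4/n$, we get
$$-t\mathcal V'(t)=\int_M\Big[\big(\tfrac n2-|H|^2\big)\big(1+\tfrac{n-2}n|H|^2\big)+2|\nabla H|^2+2|B^\circ|^2\Big]d\mu.\tag{3.4}$$
Here the right side is computed for the rescaled immersion $t^{-1/2}F_t$. Each term is nonnegative by (3.2). Since $\mathcal V>0$, there are times $t_k\to\infty$ at which (3.4) tends to $0$.

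**Step 4: a limit.** Let $\Sigma'_k$ be the image of $t_k^{-1/2}F_{t_k}$. It is invariant under $\rho'_k=(L,t_k^{-1/2}\tau)$. Let $x_k$ be its intersection with $\{0\}\times\mathbb R^q$. By (3.3), $x_k$ has Euclidean norm at most $\sqrt{2n}$. So for each $\gamma\in\Gamma$,
$$d(x_k,\rho'_k(\gamma)x_k)^2\le Q(\rho'_k(\gamma)x_k-x_k)\le C_\gamma,\tag{3.5}$$
with $C_\gamma$ independent of $k$.

Choose $g_k\in G$ sending $x_k$ to $0$ and the tangent plane there to $\mathbb R^n\times\{0\}$. Put $\Sigma_k=g_k\Sigma'_k$ and $\rho_k=g_k\rho'_kg_k^{-1}$.

By (3.2), the Gauss map of $\Sigma_k$ stays in a fixed compact set on the intrinsic ball of radius $R$ about $0$. This ball is therefore uniformly bounded in $E$. It also contains the part of the graph lying over the Euclidean ball of radius $R$. There the graph functions satisfy $\|Du_k\|\le1-\varepsilon(R)$, and (3.2) bounds all their higher derivatives.

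So a subsequence of $\Sigma_k$ converges smoothly to an entire spacelike graph $\Sigma_\infty$. Its second fundamental form is bounded, so its intrinsic balls are bounded in $E$ and it is complete.

By (3.5), for fixed $\gamma$ the elements $\rho_k(\gamma)$ move the base point of $G/(O(n)\times O(q))$ within a compact set. After passing to a further subsequence, $\rho_k$ converges to a representation $\rho_\infty$ preserving $\Sigma_\infty$.

**Step 5: $\rho_\infty$ is discrete and faithful.** This is the classical argument of [GM]. There is an open neighbourhood $U$ of $1\in G$ whose intersection with any discrete subgroup lies in a connected nilpotent subgroup [Ra, Theorem 8.16].

Let $J$ be the identity component of $\overline{\rho_\infty(\Gamma)}$. The normal subgroup $\Gamma_0=\rho_\infty^{-1}(J)$ is generated by $\rho_\infty^{-1}(J\cap U)$. Any finitely many of these generators are mapped into $U$ by some $\rho_k$, which is discrete and faithful. So they generate a nilpotent group of class at most $\dim G$. Thus $\Gamma_0$ is nilpotent. Its centre is trivial by hypothesis, so $\Gamma_0=1$, as required.

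It follows that $\Gamma$ acts freely and properly on $\Sigma_\infty\cong\mathbb R^n$. The quotient $M_\infty$ is closed, since $H_n(\Gamma;\mathbb Z/2)\ne0$.

**Step 6: conclusion.** Lemma 2.3 deforms the inclusion of $\Sigma_\infty$ to $\rho_k$-equivariant spacelike immersions $f_k$. Let $\varphi_k(x)$ be the unique point where the affine normal space of $f_k$ at $x$ meets $\Sigma_k$.

The maps $\varphi_k:\Sigma_\infty\to\Sigma_k$ are equivariant. By the implicit function theorem they converge to the inclusion in $C^\infty_{\rm loc}$. For large $k$ they therefore induce coverings $M_\infty\to M$ that are isomorphisms on $\pi_1$. These are diffeomorphisms, so $\Sigma_\infty$ is equivariantly diffeomorphic to $\widetilde M$.

Passing to the limit in (3.4), we find on $\Sigma_\infty$ that
$$|H|^2=n/2,\qquad\nabla H=0,\qquad B=\tfrac12\langle\cdot,\cdot\rangle.$$
For tangent vectors $X,Y$ we have $\langle dH(X),Y\rangle=B(X,Y)$, and the normal part of $dH(X)$ is $\nabla_XH=0$. So $dH(X)=X/2$, and $x-2H(x)$ is a constant $o$.

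The point $o$ is fixed by $\rho_\infty$, and $Q(x-o)=-2n$ on $\Sigma_\infty$. Thus $x\mapsto(x-o)/\sqrt{2n}$ proves (2) for the linear part of $\rho_\infty$. By Lemma 2.3, (2) holds for the linear part of $\rho_k$ when $k$ is large. That linear part is conjugate to $L$. ∎

## 4. Nil and Sol occur

We apply Lemma 2.2(b) to horospheres in two symmetric spaces. The embeddings of the symmetric spaces themselves are known; see [St], where the complex case is credited to Monclair. For the isometry groups of Nil and Sol, see [Sco].

**Proposition 4.1.** *Nil has a spacelike embedding in $\mathbb R^{3,3}$, and Sol has one in $\mathbb R^{3,4}$. Each is equivariant under the full isometry group.*

*Proof.* Let $(\cdot,\cdot)$ be a Hermitian form of signature $(2,1)$ on $\mathbb C^3$. The traceless self-adjoint endomorphisms, with the form $-\operatorname{tr}(ST)$, are a copy of $\mathbb R^{4,4}$. Indeed, relative to $\mathbb C^2\oplus\mathbb C$, the off-diagonal ones are positive and the block diagonal ones are negative.

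Send a negative line $[p]\in\mathbb{CH}^2$ to $P_p-\frac13I$, where $P_p$ is the orthogonal projection onto it. Tangent vectors are off-diagonal relative to $p^\perp\oplus\mathbb Cp$, so this map is spacelike. It is equivariant under all unitary and antiunitary maps.

For a nonzero null vector $\nu\in\mathbb C^3$, the endomorphism $v=(\cdot,\nu)\nu$ is null. Its product with $P_p-\frac13I$ is $-|(p,\nu)|^2/(p,p)$, whose level sets are the horospheres centred at $[\nu]$. A horosphere is a copy of Nil. Its stabilizer is $\mathrm{Nil}\rtimes O(2)=\operatorname{Isom}(\mathrm{Nil})$, and it fixes $v$. Lemma 2.2(b) with $W=\mathbb Rv$ gives the first embedding.

Next, give $\mathbb R^{2,1}\otimes\mathbb R^{2,1}$ the negative of the product form. It has signature $(4,5)$, and $(p,p')\mapsto p\otimes p'$ embeds $\mathbb H^2\times\mathbb H^2$ isometrically. Let $v=\nu\otimes\nu$, with $\nu\ne0$ null in $\mathbb R^{2,1}$.

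In upper half-plane coordinates with $[\nu]=\infty$, a level set of $\langle v,\cdot\rangle$ is $\{(x+ie^z,\ y+ie^{-z})\}$. Its metric is $e^{-2z}dx^2+e^{2z}dy^2+2dz^2$, so it is Sol. The isometry group of Sol is generated by:

- translations and sign changes of $x$ and $y$;
- the maps $(x,y,z)\mapsto(e^sx,e^{-s}y,z+s)$;
- the map $(x,y,z)\mapsto(y,x,-z)$.

All of these are induced by linear isometries fixing $v$. Apply Lemma 2.2(b) again. ∎

## 5. Obstructions for geometric manifolds

From now on $n=3$. We identify $\Gamma=\pi_1M$ with its image in $G$, and $\widetilde M$ with $\Sigma$. In proving lower bounds we may pass to finite covers.

For a Killing field $T$ on $E$ we write $T(x)=\hat Tx+T(0)$. We use the matrix bracket, so $[S,T](x)=\hat ST(x)-\hat TS(x)$. We shall use three elementary facts.

**(F1)** If $N\neq0$ is nilpotent and skew, the last nonzero space $\operatorname{im}N^r$ lies in $\ker N\cap\operatorname{im}N$. It is therefore isotropic. It is invariant under every map commuting with $N$.

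**(F2)** The free group $F_2$ does not act freely and properly on $\mathbb R^m$ for $m\le1$. Nor does $\mathbb Z\times F_2$ for $m\le2$, since it contains a $\mathbb Z^2$ of infinite index.

**(F3)** If $h\ne1$ is central in $\Gamma$ and has finite order in $H_1(\Gamma)$, then $h$ is not a translation. Otherwise its translation vector $v$ is fixed by $L(\Gamma)$, and $Q(v)>0$ by (2.1). Then $\gamma\mapsto\langle\gamma(0),v\rangle$ is a homomorphism to $\mathbb R$ that is nonzero on $h$.

### 5.1. The geometry $\widetilde{SL_2}$

**Proposition 5.1.** *If $M$ is modelled on $\widetilde{SL_2}$, then $q(M)=\infty$.*

*Proof.* Suppose not. We may assume that $M$ is an oriented circle bundle with nonzero Euler number over an oriented surface $S$ of genus at least two. The fibre class $h$ is central and has finite order in $H_1(\Gamma)$.

The determinant on a complex generalized eigenspace of $L(h)$ is a character of $\Gamma$. So the eigenvalues of $L(h)$ are roots of unity, and some $h^m$ is unipotent. Pull back to a degree $m$ cover of $S$, and then take a fibrewise $m$-fold cover. We may thus assume that $h$ is unipotent.

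By (F3) and (F1), applied to $\log L(h)$, there is a nonzero invariant isotropic subspace $W$ on which $L(h)$ is trivial. Take $W$ irreducible. Then $h$ acts on $E/W^\perp$ as translation by a vector fixed by $L(\Gamma)$. If this vector were nonzero, irreducibility would make $E/W^\perp$ a line on which $\Gamma$ acts by translations. That is impossible, as $h$ has finite order in $H_1(\Gamma)$. So $h$ preserves every fibre of $\pi_W$.

If $\dim W=3$, the fibres are points, and $h$ does not act freely.

If $\dim W=1$, then $\Gamma$ acts on $E/W^\perp$ through a solvable group. The kernel contains $\langle h\rangle\times F_2$ and acts freely and properly on a fibre $\mathbb R^2$. This contradicts (F2).

If $\dim W=2$, put $\Omega=\pi_W(\Sigma)$. The submersion $\Sigma/\langle h\rangle\to\Omega$ has compact connected fibres, so it is proper. Thus $\pi_1S=\Gamma/\langle h\rangle$ acts properly and cocompactly by affine maps on the convex planar domain $\Omega$. This contradicts Benzécri's theorem [Be] that closed affine surfaces have Euler characteristic zero. ∎

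### 5.2. Nil

**Proposition 5.2.** *If $M$ is modelled on Nil, then $q(M)\ge3$.*

*Proof.* Suppose $E=\mathbb R^{3,2}$. We may assume that $\Gamma$ is isomorphic to a lattice in Nil and that its Zariski closure in $G$ is connected. In a connected nilpotent algebraic group, semisimple elements are central and unipotent elements form a subgroup.

Take noncommuting $a,b\in\Gamma$. Then $h=[a,b]$ is central and unipotent. Let $X,Y$ be the logarithms of the unipotent parts of $a,b$. Then $Z=\log h=[X,Y]$, and $Z$ commutes with $X$ and $Y$. By (F3), $\hat Z\ne0$.

So $\hat X,\hat Y,\hat Z$ span a 3-dimensional algebra of nilpotent matrices. It lies in the nilradical $\mathfrak n$ of a Borel subalgebra of $\mathfrak{so}(3,2)$, and $\dim\mathfrak n=4$. A subalgebra of codimension one contains the plane $[\mathfrak n,\mathfrak n]$. Hence $\hat Z$ lies in $[\mathfrak n,[\mathfrak n,\mathfrak n]]$, the highest root space. This means that $V=\operatorname{im}\hat Z$ is an isotropic plane and $\ker\hat Z=V^\perp$.

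The $\Gamma$-invariant function $Q(Z(x))$ has constant gradient $-2\hat ZZ(x)\in V$. It has a critical point on $\Sigma$, so this gradient vanishes by Lemma 2.2(a). Thus $Z(x)\in V^\perp$ and $hx=x+Z(x)$.

The maps $\hat X|_V$ and $\hat Y|_V$ are commuting nilpotent maps of a plane, so they are linearly dependent. After a unimodular change of $X,Y$ we have $\hat Y|_V=0$, that is, $\operatorname{im}\hat Y\subset V^\perp$.

Fix $x\in\Sigma$, and now let $X,Y,Z$ denote the values at $x$. By (2.1), $Q(Z)>0$, so $V^\perp=V\oplus\mathbb RZ$. The bracket relations read
$$Z=\hat XY-\hat YX,\qquad\hat XZ=\hat ZX,\qquad\hat YZ=\hat ZY.$$
Put $\omega=\langle\hat ZY,X\rangle$. Skew-symmetry gives
$$\langle\hat XY,Z\rangle=\omega,\qquad\langle\hat YX,Z\rangle=-\omega,\qquad\langle\hat YY,Z\rangle=0.$$
So $2\omega=Q(Z)>0$, and in particular $Y\notin V^\perp$. The vectors $\hat YX$, $\hat XY$ and $\hat YY$ lie in $V^\perp$. Modulo $V$ they are therefore $-Z/2$, $Z/2$ and $0$.

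The nilpotent map induced by $\hat X$ on the plane $E/V^\perp$ kills $Y$, so $\hat XX\in\mathbb RY+V^\perp$. This space is orthogonal to $\hat YY$. Finally,
$$\omega=\langle[\hat X,\hat Y]Y,X\rangle=-\langle\hat YY,\hat XX\rangle+\langle\hat XY,\hat YX\rangle=-\tfrac14Q(Z)<0,$$
a contradiction. ∎

### 5.3. Sol

**Lemma 5.3.** *Let $\mathfrak a\cong\mathbb R^2$ act on $\mathbb R^{2,2}$ by commuting Killing fields with nilpotent linear parts. Suppose that a lattice $\Lambda\subset\exp\mathfrak a$ acts freely and properly on a complete connected spacelike surface. Then for each nonzero $T\in\mathfrak a$, one of the functions $Q(T(x))$ and $Q(\hat TT(x))$ is a nonzero constant on $\mathbb R^{2,2}$.*

*Proof.* The surface is a plane, so the action is cocompact. Suppose first that all linear parts vanish. Then (2.1) and the Švarc–Milnor lemma give $Q(a)\ge c|a|^2$ on the lattice, with $c>0$. So $Q$ is positive definite on $\mathfrak a$.

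Otherwise, by (F1), the linear parts kill a common null vector $v\neq0$. Take coordinates $(s,z,\xi)\in\mathbb R\times\mathbb R^{1,1}\times\mathbb R$ with $Q=2s\xi+Q(z)$ and $v=(0,0,1)$. As $\mathfrak{so}(1,1)$ has no nonzero nilpotent elements, each $T$ has the form
$$T(s,z,\xi)=(\alpha,\ u+sw,\ \beta-\langle w,z\rangle).$$
The functional $T\mapsto\alpha$ is nonzero. Otherwise $s$ would be invariant and would have a critical point on the surface, contrary to Lemma 2.2(a).

Choose a basis $T_1,T_2$ with $\alpha_1=1$ and $\alpha_2=0$. Commutation gives $w_2=0$ and $\langle w_1,u_2\rangle=0$. In particular $w_1\ne0$.

Suppose $Q(u_2)=0$. Then $u_2$ is orthogonal to a nonzero null vector $\nu\in\mathbb R^{1,1}$. The plane $W$ spanned by $v$ and $(0,\nu,0)$ is isotropic and invariant, and $T_2$ acts trivially on $\mathbb R^{2,2}/W^\perp$. By Lemma 2.2 the surface embeds equivariantly as an open subset of this quotient. But $\mathbb Z^2$ cannot act freely and properly through a one-parameter group.

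So $Q(u_2)\ne0$, and hence $Q(w_1)\ne0$. Now $Q(T_2)=Q(u_2)$, and $Q(\hat TT)=\alpha^4Q(w_1)$ for every $T$. ∎

**Proposition 5.4.** *If $M$ is modelled on Sol, then $q(M)\ge4$.*

*Proof.* Suppose $E=\mathbb R^{3,3}$. We may assume that $\Gamma=\Lambda\rtimes\langle g\rangle$, where $\Lambda\cong\mathbb Z^2$ and the monodromy has eigenvalues $\lambda>1$ and $\lambda^{-1}$.

The element $g$ permutes the finitely many eigencharacters of $\Lambda$ on $E\otimes\mathbb C$. A character fixed by a positive power of the monodromy has finite order. Replacing $\Lambda$ by a multiple, we may therefore assume that $\Lambda$ is unipotent.

Then $\log\Lambda$ is a lattice in an abelian algebra $\mathfrak a=\mathbb RX\oplus\mathbb RY$, where $\operatorname{Ad}(g)X=\lambda X$ and $\operatorname{Ad}(g)Y=\lambda^{-1}Y$. The hyperbolic part $\delta$ in the real Jordan decomposition of $g$ acts on $X,Y$ in the same way. Take a fixed point of $\delta$ as origin, and put $E_\mu=\ker(\delta-\lambda^\mu)$. Then
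$$\hat XE_\mu\subset E_{\mu+1},\quad X(0)\in E_1,\qquad\hat YE_\mu\subset E_{\mu-1},\quad Y(0)\in E_{-1}.$$
The space $E_\mu$ is dual to $E_{-\mu}$ and orthogonal to all other weight spaces. Call a function *homogeneous* if it is an eigenfunction for composition with $\delta$.

*Claim. No homogeneous $\mathfrak a$-invariant affine function $\ell$ has a nonzero null gradient $v$.*

Suppose one does. For each $s$ in the open interval $\ell(\Sigma)$, apply Lemmas 2.2(b) and 5.3 to $\{\ell=s\}/\mathbb Rv\cong\mathbb R^{2,2}$. We find that one of the polynomials $Q(X)$ and $Q(\hat XX)$ is a nonzero constant on each of infinitely many level sets of $\ell$. It is therefore a nonzero polynomial in $\ell$. It is homogeneous, with eigenvalue $\lambda^{-2}$ or $\lambda^{-4}$.

In the same way $Y$ gives a nonzero polynomial in $\ell$ with eigenvalue $\lambda^2$ or $\lambda^4$. Both eigenvalues must be nonnegative integer powers of the eigenvalue of $\ell$. This is impossible, which proves the claim.

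Let $\mu>0$ be the largest weight. For $0\ne v\in E_\mu$, put $\ell_v=\langle v,\cdot\rangle$. Its derivative $X\ell_v$ vanishes. So the last nonzero derivative $Y^i\ell_v$ is homogeneous and $\mathfrak a$-invariant. Its gradient $\pm\hat Y^iv$ is null: it lies in $E_\mu$ if $i=0$, and in $\ker\hat Y\cap\operatorname{im}\hat Y$ otherwise.

By the claim, $Y^i\ell_v$ is a nonzero constant. This constant is $\pm\langle\hat Y^{i-1}v,Y(0)\rangle$, which forces $i=\mu$. Thus $\mu$ is an integer, $\hat Y^{\mu-1}v\neq0$, and $v\mapsto Y^\mu\ell_v$ embeds $E_\mu$ in $\mathbb R$. So $E_\mu=\mathbb Rv$. Symmetrically, $E_{-\mu}=\mathbb Rv'$, where $Y\ell_{v'}=0$ and $X^\mu\ell_{v'}$ is a nonzero constant.

*Suppose $\mu\ge2$.* The nonzero vectors $\hat Y^{\mu-1}v\in E_1$ and $\hat X^{\mu-1}v'\in E_{-1}$ are orthogonal, because $\hat X$ commutes with $\hat Y$ and kills $v$. So $\dim E_1\ge2$. Also $E_2,\dots,E_\mu$ are nonzero. Since $\dim E=6$, we get $\mu=2$ and $E_0=0$.

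The map $\hat Y:E_2\to E_1$ is nonzero, so by duality $\hat Y:E_{-1}\to E_{-2}$ is nonzero. As $\hat X$ is injective on $E_{-2}$, we have $\hat X\hat Y\ne0$ on $E_{-1}$. But $\hat XE_{-1}\subset E_0=0$, which contradicts commutativity.

*Suppose $\mu=1$.* Normalize $\langle v,v'\rangle=1$. The group $\Lambda$ changes each of $\ell_v,\ell_{v'}$ by a nontrivial additive character. So there are $x,y\in\Sigma$ with $\ell_{v'}(x)\ell_v(y)>0$.

Since $g$ commutes with $\delta$, it acts linearly on $E_0^\perp$, and affinely with polynomial growth on $E_0$. For even $k\to\infty$ we get $g^kx=\lambda^k\ell_{v'}(x)v+o(\lambda^k)$ and $Q(g^kx)=o(\lambda^k)$. Hence
$$Q(g^kx-y)=-2\lambda^k\ell_{v'}(x)\ell_v(y)+o(\lambda^k).$$
This is eventually negative, contradicting (2.1). ∎

## 6. Non-geometric manifolds

Let $M$ be closed, aspherical and non-geometric. We use its geometric decomposition along tori and Klein bottles, which may be one-sided; see [Bn]. The group $\Gamma$ acts on the dual tree, possibly with inversions.

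If $v$ is a Seifert vertex, its stabilizer $\Gamma_v$ has an infinite cyclic normal subgroup $\langle f_v\rangle$ generated by the fibre. The quotient is the fundamental group of a compact 2-orbifold with nonempty boundary and negative Euler characteristic. Let $\Gamma_v^+$ be the centralizer of $f_v$ in $\Gamma_v$. It has index at most two and contains $\mathbb Z\times F_2$.

If $v,w$ are adjacent Seifert vertices, then $\langle f_v\rangle$ and $\langle f_w\rangle$ are normal in $\Gamma_v\cap\Gamma_w$ and intersect trivially. So they commute and generate a $\mathbb Z^2$.

**Definition.** $M$ is *chargeless* if for every Seifert vertex $v$ there is a homomorphism $\phi_v:\Gamma_v^+\to\mathbb R$ with $\phi_v(f_v)=1$ and $\phi_v(f_w)=0$ for every Seifert neighbour $w$.

### 6.1. The obstruction

**Proposition 6.1.** *If $q(M)<\infty$, then $M$ is chargeless and $q(M)\ge2$.*

The group $\Gamma$ is torsion-free, and its orientation-preserving subgroup is acylindrically hyperbolic [MO]. So $\Gamma$ has no nontrivial abelian normal subgroup. By Theorem B we may assume that $\Gamma\subset O(3,q)$ and $\Sigma\subset\mathbb H^{3,q-1}$. If $q=1$ this makes $M$ hyperbolic, so $q(M)\ge2$.

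Write $\gamma=\gamma_e\gamma_h\gamma_u$ for the real Jordan decomposition into elliptic, hyperbolic and unipotent parts. Put $D_\gamma=\log\gamma_h$.

**Lemma 6.2.** *Let any group $\Gamma\subset O(3,q)$ act freely, properly and cocompactly on a spacelike graph $\Sigma\subset\mathbb H^{3,q-1}$. If $\gamma_1,\dots,\gamma_r$ generate a subgroup $\Lambda\cong\mathbb Z^r$, then the $D_{\gamma_i}$ are linearly independent.*

*Proof.* Nontrivial elements move every point of $\Sigma$ at least some distance $c>0$. For $g\in O(3,q)$, the graph $g\Sigma$ meets $\{0\}\times\mathbb R^q$ in a Euclidean unit vector $x$. By (2.1), $Q(g\gamma g^{-1}x-x)\ge c^2$ for $\gamma\ne1$. Thus $\|g\gamma g^{-1}-I\|\ge c$.

The semisimple part $\gamma_e\gamma_h$ is a limit of conjugates of $\gamma$, by the Jacobson–Morozov theorem in its centralizer. So the homomorphism $\gamma\mapsto\gamma_e\gamma_h$ is discrete and faithful on $\Lambda$. The elliptic parts form a relatively compact group, so $\gamma\mapsto D_\gamma$ is also discrete and faithful on $\Lambda$. ∎

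**Lemma 6.3.** *Let $\Theta\subset\Gamma$ contain $\mathbb Z\times F_2$, and let $W\ne0$ be a $\Theta$-invariant isotropic subspace. Then $W$ contains a nonzero invariant closed convex cone containing no line. Moreover $\dim W\ne2$.*

*Proof.* The fibre $\pi_W^{-1}(0)$ is $\Theta$-invariant, so it is empty by Lemma 2.2(b) and (F2). Since $\pi_W(\Sigma)$ is convex, the cone
$$C=\{w\in W:\langle w,x\rangle\ge0\text{ for all }x\in\Sigma\}$$
is nonzero. It contains no line because $\pi_W(\Sigma)$ is open.

If $\dim W=2$, a subgroup of index at most two preserves an extreme ray of $C$. Then $\Theta$ acts on $W^*$ through a solvable group. So some $F_2\subset\Theta$ preserves a fibre of $\pi_W$, which is a line. This contradicts (F2). ∎

*Proof of Proposition 6.1.* Fix a Seifert vertex $v$, and put $f=f_v$, $\Theta=\Gamma_v^+$ and $D=D_f$. By Lemma 6.2, $D\ne0$. Let $V^+$ and $V^-$ be the sums of the eigenspaces of $D$ with positive and negative eigenvalues. They are isotropic, $\Theta$-invariant and dual to each other. By Lemma 6.3 there are two possibilities.

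*Type I: $\dim V^\pm=1$.* Then $f$ is semisimple. Otherwise (F1), applied to $\log f_u$, gives an invariant isotropic subspace $W\subset\ker D\cong\mathbb R^{2,q-1}$ of dimension 1 or 2. Then $W\oplus V^+$ or $W$ contradicts Lemma 6.3.

*Type III: $\dim V^\pm=3$.* Neither space contains an invariant plane, so by duality both are irreducible. As $f$ has a real eigenvalue on each, it acts on each as a scalar. Since $\ker D$ is negative definite, $f$ is again semisimple.

If $v$ has no Seifert neighbour, a multiple of $\gamma\mapsto\log|\det(\gamma|_{V^+})|$ serves as $\phi_v$. Otherwise let $w$ be a Seifert neighbour, and put $f'=f_w\in\Theta$ and $D'=D_{f'}$. Then $D'$ commutes with $D$. By Lemma 6.2 it is not proportional to $D$.

Suppose $v$ has type III. Then $D'$ vanishes on the definite space $\ker D$, so $D'|_{V^+}$ is not scalar. According to the type of $w$, its eigenvalues are $(b,0,0)$ or $(b,b,-b)$, with $b\ne0$. So it has exactly two eigenspaces, a line $V_1$ and a plane $V_2$.

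Choose $k_j\to\infty$ with $(f'_e)^{k_j}\to I$. Since $f'$ is semisimple, positive multiples of $(f')^{\pm k_j}|_{V^+}$ converge to the projections onto $V_1$ and $V_2$. These projections therefore preserve the cone $C\subset V^+$ of Lemma 6.3, and
$$C=(C\cap V_1)+(C\cap V_2).$$
By irreducibility $C$ spans $V^+$, so it has exactly three extreme rays. A finite-index subgroup of $\Theta$ then preserves an isotropic plane, contradicting Lemma 6.3.

So $v$ has type I, and by symmetry so does $w$. If $D'$ were nonzero on the line $V^+$, its two nonzero eigenlines would be $V^\pm$, and it would be proportional to $D$. Hence $D'|_{V^+}=0$. Thus $\gamma\mapsto\log|\det(\gamma|_{V^+})|$ is nonzero on $f_v$ and zero on every $f_w$. ∎

### 6.2. The construction

**Proposition 6.4.** *If $M$ is a chargeless graph manifold, then $\widetilde M$ has an equivariant spacelike immersion in $\mathbb H^{3,1}\subset\mathbb R^{3,2}$.*

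*Proof.* We first build a metric like the flip metrics of Kapovich–Leeb [KL]. All choices are made on orbit representatives and extended equivariantly.

Let $\Gamma_v^+$ act on $\mathbb R$ by translations through $\phi_v$. If there is $g\in\Gamma_v\setminus\Gamma_v^+$, first replace $\phi_v(\gamma)$ by $\frac12(\phi_v(\gamma)-\phi_v(g\gamma g^{-1}))$. This keeps the defining properties of $\phi_v$. Now $\phi_v(g^2)=0$ and conjugation by $g$ negates $\phi_v$. So the action extends to $\Gamma_v$, with $g$ acting by $s\mapsto-s$.

Give the base orbifold a hyperbolic structure with geodesic boundary in which each $f_w$ has translation length 1. This is possible because boundary lengths can be prescribed freely [Th, §13.3]. Let $K_v\subset\mathbb H^2$ be its universal cover.

Then $\Gamma_v$ acts properly and cocompactly on the *block* $K_v\times\mathbb R$. On the boundary plane corresponding to $w$, the element $f_v$ is a vertical unit translation and $f_w$ is a horizontal one.

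The setwise stabilizer of the edge $\{v,w\}$ is a torus or Klein bottle group. It permutes $f_v^{\pm1},f_w^{\pm1}$ by conjugation. So it acts as a crystallographic group on a Euclidean plane in which $f_v,f_w$ are orthonormal translations. By Bieberbach's theorem, this plane is $(\Gamma_v\cap\Gamma_w)$-equivariantly isometric to each of the two corresponding boundary planes. Glue the blocks by these isometries, which exchange the horizontal and vertical directions.

The result is a contractible 3-manifold, made smooth by Fermi coordinates along the gluing planes. The group $\Gamma$ acts on it freely, properly and cocompactly. The quotient is homotopy equivalent to the Haken manifold $M$, so it is diffeomorphic to $M$ by the theorem of Waldhausen and Heil [He, Chapter 13].

Put $c(s)=(\sinh s,\cosh s)\in\mathbb R^{1,1}$. Map each block by
$$\Phi(p,s)=\tfrac1{\sqrt2}\,(p,c(s))\in\mathbb R^{2,1}\oplus\mathbb R^{1,1},\tag{6.1}$$
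as in Barbot's split spacetimes [Ba2]. This is a spacelike embedding of $\mathbb H^2\times\mathbb R$ in $\mathbb H^{3,1}$, equivariant under all isometries.

Let $(r,u,s)$ be Fermi coordinates along a gluing plane. Up to elements of $O(3,2)$, the maps on its two sides are
$$\tfrac1{\sqrt2}\big(\sinh r,\ \cosh r\;c(u),\ c(s)\big)\quad(r\ge0),\qquad\tfrac1{\sqrt2}\big(\sinh r,\ c(u),\ \cosh r\;c(s)\big)\quad(r\le0).$$
They agree to first order at $r=0$. Their values and first derivatives along this plane span $\mathbb R^{3,2}$. So if one block is mapped by $g\Phi$, with $g\in O(3,2)$, there is a unique $g'\in O(3,2)$ such that $g'\Phi$ extends it in a $C^1$ way to a given adjacent block.

Continuing along the tree gives a $C^1$ spacelike immersion $\widetilde M\to\mathbb H^{3,1}$. By uniqueness of the extensions, it is equivariant under a homomorphism $\Gamma\to O(3,2)$. View it as a section of a flat vector bundle over $M$. Approximate it in $C^1$ by a smooth section, and rescale so that $Q=-1$. ∎

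## 7. Conclusion

**Proof of Theorem A.** We have $q(M)=0$ exactly when $M$ is flat. The hyperboloid in $\mathbb R^{3,1}$ and $\mathbb H^2\times\mathbb R\subset\mathbb R^{2,1}\oplus\mathbb R$ give the second row. Propositions 6.1 and 6.4 give all statements about aspherical non-geometric manifolds. Propositions 4.1, 5.2 and 5.4 give the rows for Nil and Sol. Proposition 5.1 and Lemma 2.1 give the sixth row. ∎

**Proof of Theorem C.** The listed manifolds occur, by the totally geodesic $\mathbb H^3\subset\mathbb H^{3,1}$, by (6.1), and by Proposition 6.4.

Conversely, an AdS slice has $q(M)\le2$. By Theorem A it remains only to exclude flat $M$. In that case Lemma 6.2 would give three independent commuting real diagonalizable elements of $\mathfrak{so}(3,2)$, which has real rank two. ∎

Finally, we show that manifolds with hyperbolic pieces do occur.

**Proposition 7.1.** *Let $N$ be an orientable finite manifold cover of the reflection orbifold of a right-angled ideal polyhedron in $\mathbb H^3$. Let $M$ be the double of its compact core along the cusp tori. Then $2\le q(M)\le3$.*

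*Proof.* The lower bound is Proposition 6.1. The vertices of the polyhedron are 4-valent, so its faces can be coloured 1 and 2 with adjacent faces coloured differently.

Let $e_1,e_2$ be an orthonormal basis of $\mathbb R^{0,2}$. Replace each outward unit normal $\nu\in\mathbb R^{3,1}$ of colour $j$ by $\nu+\varepsilon e_j\in\mathbb R^{3,3}$. Adjacent normals remain orthogonal, so we obtain a deformation $\rho_\varepsilon$ of the reflection group.

At an ideal vertex $[v]$, the two original normals of colour $j$ have the form $a_jv\pm m_j$, where $a_j\ne0$ and $m_1,m_2\in v^\perp$ are orthonormal. Put
$$w_j=a_jv+\varepsilon e_j,\qquad T_jx=\frac{\operatorname{artanh}\varepsilon}{\varepsilon}\big(\langle m_j,x\rangle w_j-\langle w_j,x\rangle m_j\big).$$
The $T_j$ commute, and $\exp(\pm T_j)m_j$ is proportional to $m_j\pm w_j$.

Let $x(r)$ be a spacelike curve in $K=\{m_1,m_2\}^\perp\cong\mathbb R^{1,3}$ with $\langle x(r),w_j\rangle\ne0$ for $j=1,2$. Then
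$$\Psi(r,u_1,u_2)=\exp(u_1T_1+u_2T_2)\,x(r)$$
is a spacelike immersion. The four deformed reflections act on it by $u_j\mapsto\pm2-u_j$.

Take $x(r)$ to be the geodesic $\mathbb H^3\cap K$. As $\varepsilon\to0$, $\Psi$ converges to horospherical coordinates on $\mathbb H^3$. Remove an invariant family of disjoint horoballs from $\mathbb H^3$. For small $\varepsilon>0$, Lemma 2.3 and a cutoff in $r$ give a $\rho_\varepsilon$-equivariant spacelike immersion of what remains, equal to $\Psi$ near the boundary.

Fix such an $\varepsilon$. The spacelike vectors of $K$ form two opposite convex cones, and both meet $K\cap\{w_1,w_2\}^\perp\cong\mathbb R^{1,1}$. So $x(r)$ can be prolonged by an arbitrarily short spacelike arc ending in a straight segment of direction $m\perp w_1,w_2$.

Consider the affine reflection in the hyperplane orthogonal to $m$ through the endpoint. It commutes with the $T_j$ and with the four reflections, and it continues $\Psi$ smoothly across the new boundary. Repeated reflection across all boundary planes gives an equivariant spacelike immersion $\widetilde M\to\mathbb R^{3,3}$. ∎

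Whether every chargeless manifold with a hyperbolic piece has finite $q(M)$ is left open.
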